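\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EQ}{\mathrm{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Id}[1]{\mathbb{I}_{\{#1\}}}

\begin{document}

\title[Patie's first passage formula by scaling]{A proof by scaling of Patie's first passage formula for self-similar Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Patie expressed the Laplace transforms of the upward passage times of a spectrally negative self-similar Markov process on $[0,\infty)$ as ratios of an explicit power series. We give a short proof which uses no generator, boundary condition, scale function or stochastic calculus. By scaling, the reciprocal $H$ of the Laplace transform of the passage time from $0$ to $1$ satisfies
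\[
H(q)=1+q\int H(qy^{\alpha})\,\mu(dy),
\]
where $\mu$ is the mean occupation measure of this passage. One application of optional stopping gives the moments of $\mu$, and iterating the equation produces the series. The argument is the same whether or not the process returns to $0$. We then deduce Patie's results on exponential functionals and on infinite divisibility.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a self-similar Markov process on $[0,\infty)$ without positive jumps, and let $\psi$ be the Laplace exponent of the L\'evy process attached to it by Lamperti \cite{L}. The main theorem of Patie \cite[Theorem 2.1]{P} gives the laws of the upward passage times of $X$ in terms of the series
\[
\I(z)=\sum_{n\geq0}\frac{z^n}{\psi(\alpha)\psi(2\alpha)\cdots\psi(n\alpha)}.
\]
The other two theorems of \cite{P} rest on it. One computes the Laplace transform of an exponential functional, and the other extends a theorem of Hartman \cite{H} on Bessel functions. A textbook account of the passage problem is in \cite[Section 13.7]{K}.

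The proof in \cite{P} checks that the series is an eigenfunction of the generator and applies Dynkin's formula. Its delicate part is the case where $X$ returns to $0$. There one needs a boundary condition for the generator, which is drawn from the resolvent limits in Rivero's excursion construction \cite{R} and from Blumenthal's work on extensions of Markov processes. Kyprianou and Patie \cite{KP} follow the same route for killed L\'evy processes. One can also obtain the eigenfunction by summing the formulas of Bertoin and Yor \cite{BY} for the entire moments of $X_t^\alpha$. Barczy and D\"oring \cite{BD} extended those formulas to processes returning to $0$, by means of It\^o's formula and their representation of $X$ as the solution of a stochastic differential equation with jumps \cite{DB}. Finally, Vidmar \cite{V}, building on Li and Palmowski \cite{LP}, recovers the series for the process absorbed at $0$. He establishes a convolution equation whose kernel is the scale function of the L\'evy process, together with a uniqueness result for it.

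Our proof uses the strong Markov property, scaling, and the elementary martingale \eqref{eq:mart}. The series is derived rather than guessed, and no analysis at the boundary takes place. The reason is that scaling determines the mean of the integral of a power of $X$, up to a passage time, \emph{up to one constant}. That constant can be computed during a short time in which $X$ stays away from $0$.

The closest earlier argument is Vidmar's, which also iterates an integral equation. Such iterations are classical for diffusions, and for general processes with one-sided jumps they appear in the theory of scale functions, see \cite{NY,Y}. The pathwise identity in Lemma \ref{lem:eq} is the usual one behind Kac's moment formula, see \cite{FP}. What we add is the use of the occupation measure from $0$ as the kernel, and the computation of its moments in Lemma \ref{lem:mom}. The theorems themselves are Patie's, and so is the passage to joint transforms by an Esscher change of measure.

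After fixing the notation, we state the results in Section 2 and prove them in Section 3. The whole proof of the main theorem is in Section \ref{sec:main}. Section 4 contains two examples.

\subsection{Notation and preliminaries}

\subsubsection{The L\'evy process}
Under $\P_x$, with $\P=\P_0$, let $\xi$ be a L\'evy process started at $x$ which has no positive jumps and is not the negative of a subordinator. Thus $\E[e^{u\xi_t}]=e^{t\psi(u)}$ for $u\geq0$, where
\begin{equation}\label{eq:LK}
\psi(u)=bu+\frac{\sigma}{2}u^2+\int_0^\infty\left(e^{-ur}-1+ur\Id{r\leq1}\right)\nu(dr).
\end{equation}
The function $\psi$ is convex and tends to $\infty$. Let $\theta\geq0$ be its largest zero, and $\phi:[0,\infty)\to[\theta,\infty)$ the inverse of its restriction to $[\theta,\infty)$. Fix $\alpha>0$ and put
\[
\tau_a=\inf\{t\geq0;\ \xi_t=a\},\qquad \Sigma_t=\int_0^te^{\alpha\xi_s}ds.
\]
If $\E[\xi_1]\geq0$, then $\theta=0$, and $\sup_t\xi_t=\Sigma_\infty=\infty$ a.s. Otherwise $\theta>0$, and $\xi_t\to-\infty$ and $\Sigma_\infty<\infty$ a.s. See \cite[Chapter VII]{B} and \cite{BY05}.

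Since $e^{t\psi(u)}-1=\psi(u)\int_0^te^{s\psi(u)}ds$, the independence and stationarity of the increments show that
\begin{equation}\label{eq:mart}
e^{u\xi_t}-\psi(u)\int_0^te^{u\xi_s}ds,\quad t\geq0,\quad\text{is a martingale.}
\end{equation}
For $\gamma\geq0$, let $\P^{(\gamma)}_x$ be the law of the L\'evy process with exponent $\psi_\gamma(u)=\psi(u+\gamma)-\psi(\gamma)$. The Esscher formula \cite[Corollary 3.11]{K} states that, for a stopping time $T$ of the filtration $(F_t)$ of $\xi$,
\begin{equation}\label{eq:ess}
d\P^{(\gamma)}_x=e^{\gamma(\xi_T-x)-\psi(\gamma)T}\,d\P_x\quad\text{on }F_T\cap\{T<\infty\}.
\end{equation}

\subsubsection{The self-similar process}
As in \cite{P}, we assume throughout that $\theta<\alpha$. The process $(X,(\Q_x)_{x\geq0})$ considered there is the Lamperti transform of $\xi$, completed at $0$ by its entrance law if $\theta=0$, see \cite{BY}, and by its recurrent extension leaving $0$ continuously if $\theta>0$, see \cite{R}. Write $\EQ_x$ for the expectation under $\Q_x$, and for $a>0$ put
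\[
\kappa_a=\inf\{t\geq0;\ X_t=a\},\quad \zeta=\inf\{t>0;\ X_t=0\},\quad A_t=\int_0^tX_s^{-\alpha}ds.
\]
No formula from these constructions will be used. The proofs apply to any c\`adl\`ag strong Markov process on $[0,\infty)$ with the following defining properties.
\begin{enumerate}
\item[(a)] Under $\Q_x$, $x>0$, we have $X_{\Sigma_t}=e^{\xi_t}$ for all $t\geq0$ and $\zeta=\Sigma_\infty$, where $\xi$ has law $\P_{\log x}$. In particular $A$ is the inverse of $\Sigma$ on $[0,\zeta)$.
\item[(b)] For $x\geq0$ and $c>0$, the law of $(cX_{c^{-\alpha}t})_{t\geq0}$ under $\Q_x$ is $\Q_{cx}$.
\item[(c)] $X$ has no positive jumps, and $0$ is not absorbing.
\end{enumerate}

\subsubsection{The power series}
For $\gamma=0$ or $\gamma\geq\theta$, the numbers $\psi_\gamma(\alpha k)$, $k\geq1$, are positive and tend to $\infty$. Hence
\[
\I_\gamma(z)=\sum_{n=0}^\infty\frac{z^n}{\prod_{k=1}^n\psi_\gamma(\alpha k)}
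\]
is an entire function with positive coefficients, and $\I=\I_0$. In \cite{P}, $\I_\gamma$ is written $\I_{\alpha,\psi_\gamma}$ and $\zeta$ is written $\kappa_0$. We use the conventions $0^0=1$, $0\cdot\infty=0$ and $e^{-\infty}=0$.

\section{Main results}

For $\lambda\geq0$ we write $\rho=\phi(\lambda)$. The first result is the main theorem.

\begin{thm}[{\cite[Theorem 2.1]{P}}]\label{thm:1}
Let $q,\lambda\geq0$. For $a>0$ and $0\leq x\leq a$,
\begin{align}
\EQ_x\left[e^{-q\kappa_a}\right]&=\frac{\I(qx^\alpha)}{\I(qa^\alpha)},\label{eq:1}\\
\EQ_x\left[e^{-q\kappa_a-\lambda A_{\kappa_a}}\Id{\kappa_a<\zeta}\right]&=\left(\frac xa\right)^{\rho}\frac{\I_\rho(qx^\alpha)}{\I_\rho(qa^\alpha)}.\label{eq:2}
\end{align}
For all real $x\leq a$,
\begin{equation}\label{eq:3}
\E_x\left[e^{-\lambda\tau_a-q\Sigma_{\tau_a}}\Id{\tau_a<\infty}\right]=e^{\rho(x-a)}\frac{\I_\rho(qe^{\alpha x})}{\I_\rho(qe^{\alpha a})}.
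\end{equation}
\end{thm}

We also prove its two applications. The first concerns the exponential functional.

\begin{thm}[{cf.~\cite[Theorem 2.3]{P}}]\label{thm:2}
Let $0<\theta<\alpha$ and $\delta=\theta/\alpha$. The limit
\begin{equation}\label{eq:C}
C_\theta=\lim_{n\to\infty}\psi(\alpha(n+1))^{-\delta}\prod_{k=1}^n\frac{\psi(\alpha k+\theta)}{\psi(\alpha k)}
\end{equation}
exists in $(0,\infty)$, we have $\I(z)\sim C_\theta z^\delta\I_\theta(z)$ as $z\to\infty$, and
\begin{equation}\label{eq:exp}
\E\left[e^{-q\Sigma_\infty}\right]=\I(q)-C_\theta q^\delta\I_\theta(q),\quad q\geq0.
\end{equation}
In particular the right-hand side, which is analytic for $\mathrm{Re}\,q>0$, decreases on $[0,\infty)$. If $\psi(u)\sim lu^{1+\beta}$ as $u\to\infty$, with $l>0$ and $\beta\in[0,1]$, then
\begin{equation}\label{eq:C2}
C_\theta=\frac{e^{\gamma_E\beta\delta}}{(l\alpha^{1+\beta})^{\delta}\,\Gamma(1+\delta)}\prod_{k=1}^\infty e^{-\beta\delta/k}\frac{k\,\psi(\alpha k+\theta)}{(k+\delta)\,\psi(\alpha k)},
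\end{equation}
where $\gamma_E$ is Euler's constant.
\end{thm}

The second concerns infinite divisibility.

\begin{thm}[{cf.~\cite[Theorem 2.6]{P}}]\label{thm:3}
The function $1/\I(q)$ is the Laplace transform of a self-decomposable law on $[0,\infty)$. The functions
\[
\exp\left(-q\frac{\I'(q)}{\I(q)}\right)\quad\text{and}\quad\frac1{\I(q)}\exp\left(-q\frac{\I'(q)}{\I(q)}\right)
\]
are Laplace transforms of infinitely divisible laws on $[0,\infty)$. If $\E[\xi_1]\geq0$ and $0<v<w$, then so is
\begin{equation}\label{eq:hw}
\lambda\mapsto\left(\frac vw\right)^{\rho/\alpha}\frac{\I_\rho(v)\,\I(w)}{\I_\rho(w)\,\I(v)}.
\end{equation}
\end{thm}

\begin{remark}\label{rem:mis}
Two formulas differ from those printed in the arXiv version of \cite{P}.
\begin{enumerate}
\item Formula \eqref{eq:C2} corrects the product printed there, which can vanish; see Section \ref{sec:bes}. Other expressions for the constant which need no growth assumption on $\psi$ are given in \cite[Proposition 2.5]{P12}.
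\item In \eqref{eq:hw} the exponent is printed as $\rho$, although the proof in \cite{P} gives $\rho/\alpha$. For $\alpha\geq1$ the printed form follows from ours on multiplying by $e^{-c\rho}$ with $c=(1-1/\alpha)\log(w/v)$. Indeed $e^{-c\rho}=\E[e^{-\lambda\tau_c}]$ for every $c\geq0$ by \eqref{eq:3}, so this factor is infinitely divisible. For $\alpha<1$ the printed form can fail; see Section \ref{sec:bes}.
\end{enumerate}
\end{remark}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:1}}\label{sec:main}
Set $H(0)=1$ and $H(q)=1/\EQ_0[e^{-q\kappa_1}]$ for $q>0$, and define a measure $\mu$ on $[0,1]$ by
\[
\int f\,d\mu=\EQ_0\int_0^{\kappa_1}f(X_t)\,dt.
\]
We use twice the following consequence of (b), (c) and the strong Markov property.
\begin{itemize}
\item[$(*)$] Let $0<x\leq1$. Under $\Q_0$ we have $\kappa_x\leq\kappa_1$. The path up to $\kappa_x$ is distributed as the path up to $\kappa_1$, with space multiplied by $x$ and time by $x^\alpha$. Given $\kappa_x<\infty$, the path after $\kappa_x$ is independent of the past and has law $\Q_x$.
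\end{itemize}

\begin{lemma}\label{lem:eq}
The function $H$ and the measure $\mu$ are finite. For $q\geq0$ and $0\leq x\leq1$,
\begin{align}
\EQ_x\left[e^{-q\kappa_1}\right]&=H(qx^\alpha)/H(q),\label{eq:ratio}\\
H(q)&=1+q\int H(qy^\alpha)\,\mu(dy).\label{eq:volt}
\end{align}
\end{lemma}

\begin{proof}
By (c), some positive level is reached from $0$ with positive probability. By scaling, $p=\Q_0(\kappa_1<\infty)>0$, so $1\leq H<\infty$. Let $q>0$. Then \eqref{eq:ratio} holds by definition if $x=0$, and by $(*)$ if $x>0$. Next,
\[
\Id{\kappa_1<\infty}-e^{-q\kappa_1}=q\int_0^{\kappa_1}e^{-q(\kappa_1-t)}dt,
\]
both sides being $0$ if $\kappa_1=\infty$. Take expectations under $\Q_0$, and use the Markov property at time $t$ and \eqref{eq:ratio}. After multiplication by $H(q)$ this gives
\[
pH(q)-1=q\int H(qy^\alpha)\,\mu(dy).
\]
As $H\geq1$, the total mass $\EQ_0[\kappa_1]$ of $\mu$ is finite. Hence $p=1$, which proves \eqref{eq:volt}. The case $q=0$ is trivial.
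\end{proof}

\begin{lemma}\label{lem:mom}
For $u\geq\alpha$ we have $\int y^{u-\alpha}\mu(dy)=1/\psi(u)$.
\end{lemma}

\begin{proof}
Call the integral $m$; it is finite by Lemma \ref{lem:eq}. By $(*)$, the part of $m$ collected before $\kappa_x$ is $mx^u$. Therefore
\begin{equation}\label{eq:green}
\EQ_x\int_0^{\kappa_1}X_t^{u-\alpha}dt=m(1-x^u),\quad 0\leq x\leq1,
\end{equation}
the case $x=0$ being the definition of $m$. Now fix $x\in(0,1)$, represent $X$ as in (a), and put $T=\tau_0\wedge1$. Then $S=\Sigma_T=\kappa_1\wedge\inf\{t;\,A_t\geq1\}$ is a stopping time of $X$, with $X_S=e^{\xi_T}$, and
\[
G:=\EQ_x\int_0^SX_t^{u-\alpha}dt=\E_{\log x}\int_0^Te^{u\xi_t}dt\in(0,1].
\]
By \eqref{eq:green} and the strong Markov property at $S$, we have $G=m(\EQ_x[X_S^u]-x^u)$. By optional stopping of \eqref{eq:mart} at the bounded time $T$, we have $\EQ_x[X_S^u]-x^u=\psi(u)G$. Hence $m\psi(u)=1$.
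\end{proof}

We now iterate \eqref{eq:volt}. Write it as $H=1+KH$, where $Kf(q)=q\int f(qy^\alpha)\mu(dy)$, so that
\[
H=\sum_{n=0}^{N-1}K^n1+K^NH.
\]
By Lemma \ref{lem:mom}, $K$ maps $q^{n-1}$ to $q^n/\psi(\alpha n)$. Hence $K^n1(q)$ is the term of degree $n$ of $\I(q)$. Since $0\leq H\leq H(q)$ on $[0,q]$, we have $0\leq K^NH(q)\leq H(q)K^N1(q)\to0$. Thus $H=\I$, and \eqref{eq:1} follows from \eqref{eq:ratio} by scaling.

The joint transforms follow as in \cite{P}. By \eqref{eq:ess}, the left-hand side of \eqref{eq:3} equals
\[
e^{\rho(x-a)}\,\E_x^{(\rho)}\left[e^{-q\Sigma_{\tau_a}}\Id{\tau_a<\infty}\right].
\]
The only zero of $\psi_\rho$ is $0$. So, under $\P_x^{(\rho)}$, $\tau_a$ is finite and $\Sigma_{\tau_a}$ is the passage time of the Lamperti transform from $e^x$ to $e^a$. Formula \eqref{eq:1} for $\psi_\rho$ now gives \eqref{eq:3}. By (a), formula \eqref{eq:2} for $x>0$ is \eqref{eq:3} at the points $\log x$ and $\log a$.

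There remains \eqref{eq:2} at $x=0$. If $\rho>0$, the strong Markov property at $\kappa_\varepsilon$ bounds its left-hand side by the value at $x=\varepsilon$, which tends to $0$ with $\varepsilon$. If $\rho=0$, then $\lambda=\theta=0$. In that case $X$ stays positive after $\kappa_\varepsilon$, and $\EQ_0[\kappa_\varepsilon]=\varepsilon^\alpha\EQ_0[\kappa_1]\to0$. Hence $\zeta=\infty$ a.s., and \eqref{eq:2} is \eqref{eq:1}. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:2}}
Put $\J(z)=z^\delta\I_\theta(z)$, and let $q>0$ and $a>1$. As in \cite{P}, we start from the strong Markov property at $\zeta$:
\[
\EQ_1\left[e^{-q\kappa_a}\right]=\EQ_1\left[e^{-q\kappa_a}\Id{\kappa_a<\zeta}\right]+\EQ_1\left[e^{-q\zeta}\Id{\zeta<\kappa_a}\right]\EQ_0\left[e^{-q\kappa_a}\right].
\]
By \eqref{eq:1}, and by \eqref{eq:2} with $\lambda=0$, this reads
\[
\EQ_1\left[e^{-q\zeta}\Id{\zeta<\kappa_a}\right]=\I(q)-\J(q)\,\frac{\I(qa^\alpha)}{\J(qa^\alpha)}.
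\]
Since $\sup_t\xi_t<\infty$, the left-hand side tends to $\E[e^{-q\Sigma_\infty}]$ as $a\to\infty$. Hence $\I/\J$ has a finite limit $C$ at infinity, and \eqref{eq:exp} holds with this constant. Also $C>0$, because $\I(q)>1$.

In \cite{P} the constant is identified through results of Rivero and of Maulik and Zwart. We read it off the coefficients instead, using log-concavity as in the theory of gamma-type functions \cite{W}. By \eqref{eq:LK},
\[
\frac{\psi(u)}u=b+\frac\sigma2u+\int_0^\infty\Big(r\Id{r\leq1}-\int_0^re^{-ut}dt\Big)\nu(dr)
\]
is concave in $u>0$. It vanishes at $\theta$ and is positive beyond. So on $(\theta,\infty)$ the function $\log\psi$ is concave and $\psi(u)/(u(u-\theta))$ is nonincreasing. In particular,
\begin{equation}\label{eq:slow}
1\leq\frac{\psi(u+\theta)}{\psi(u)}\leq\frac{u+\theta}{u-\theta},\quad u>\theta.
\end{equation}
Let $a_n$ and $b_n$ be the coefficients of $\I$ and $\I_\theta$, and put
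\[
c_n=\frac{a_n^{1-\delta}a_{n+1}^{\delta}}{b_n},\qquad
d_n=\frac{a_{n+1}}{b_n^{\delta}b_{n+1}^{1-\delta}}=c_n\left(\frac{\psi(\alpha(n+1)+\theta)}{\psi(\alpha(n+1))}\right)^{1-\delta}.
\]
Then $c_n$ is the expression under the limit in \eqref{eq:C}. By log-concavity,
\[
\frac{c_n}{c_{n-1}}=\frac{\psi(\alpha(n+\delta))}{\psi(\alpha n)^{1-\delta}\psi(\alpha(n+1))^{\delta}}\geq1,\quad n\geq1.
\]
Thus $c_n$ tends to some $c\in(0,\infty]$, and so does $d_n$ by \eqref{eq:slow}. For $z>0$, H\"older's inequality gives
\begin{align*}
\sum_{n\geq0}c_nb_nz^{n+\delta}&=\sum_{n\geq0}(a_nz^n)^{1-\delta}(a_{n+1}z^{n+1})^{\delta}\leq\I(z),\\
\sum_{n\geq0}d_n^{-1}a_{n+1}z^{n+1}&=\sum_{n\geq0}(b_nz^{n+\delta})^{\delta}(b_{n+1}z^{n+1+\delta})^{1-\delta}\leq\J(z).
\end{align*}
Divide the first line by $\J(z)$ and the second by $\I(z)$, and let $z\to\infty$. Any fixed number of terms of $\I$ or of $\J$ is negligible compared with the whole sum, so we get $c\leq C$ and $1/c\leq1/C$. This proves \eqref{eq:C}. Finally, \eqref{eq:C2} follows from \eqref{eq:C}, since
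\[
\prod_{k=1}^ne^{-\beta\delta/k}\frac{k}{k+\delta}\sim e^{-\gamma_E\beta\delta}\,\Gamma(1+\delta)\,n^{-(1+\beta)\delta}
\]
by the definition of $\gamma_E$ and Gauss's product for the gamma function. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:3}}
The probabilistic interpretations used here are those of \cite{P}. By a transform we mean the Laplace transform of a probability law on $[0,\infty)$. If $f_k$ are finitely many transforms and $t_k\geq0$, then $\exp(-\sum_kt_k(1-f_k))$ is a compound Poisson transform. By the continuity theorem, a pointwise limit of such functions which is continuous at $0$ is an infinitely divisible transform; see \cite[XIII.7]{F}.

By \eqref{eq:1}, $1/\I(q)$ is a transform, and so is $f_c(q)=\I(cq)/\I(q)$ for $0<c<1$. The identity $1/\I(q)=f_c(q)/\I(cq)$ is then the definition of self-decomposability. Moreover
\[
q\frac{\I'(q)}{\I(q)}=\lim_{c\uparrow1}\frac{1-f_c(q)}{1-c},
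\]
so $\exp(-q\I'(q)/\I(q))$ is an infinitely divisible transform. So is its product with $1/\I(q)$, as self-decomposable laws are infinitely divisible \cite[Section 15]{S}.

Now let $\E[\xi_1]\geq0$, and put $F_y(\lambda)=y^\rho\I_\rho(y^\alpha)/\I(y^\alpha)$. For $0<x\leq y$, Theorem \ref{thm:1} shows that
\[
\frac{F_x(\lambda)}{F_y(\lambda)}=\frac{\EQ_x[e^{-\kappa_y-\lambda A_{\kappa_y}}]}{\EQ_x[e^{-\kappa_y}]},
\]
which is a transform in $\lambda$. Take a partition $x=y_0<\dots<y_n=y$ and put $\Delta_k=\log(F_{y_k}/F_{y_{k-1}})\geq0$. For fixed $\lambda$, uniform continuity gives $\max_k\Delta_k\to0$ as the mesh tends to $0$. Since $0\leq\Delta_k-(1-e^{-\Delta_k})\leq\Delta_k^2$ and $\sum_k\Delta_k=\log(F_y/F_x)$, we obtain
\[
\frac{F_x}{F_y}=\lim\exp\Big(-\sum_k\Big(1-\frac{F_{y_{k-1}}}{F_{y_k}}\Big)\Big).
\]
So $F_x/F_y$ is infinitely divisible. With $x^\alpha=v$ and $y^\alpha=w$ it is the function \eqref{eq:hw}. \hfill$\square$

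\section{Some illustrative examples}

\subsection{The modified Bessel functions}\label{sec:bes}
Let $\psi(u)=u(u-\theta)$ with $0\leq\theta<\alpha$. With $\eta=(2\gamma-\theta)/\alpha$ we have $\psi_\gamma(\alpha k)=\alpha^2k(k+\eta)$, so
\[
\I_\gamma(z)=\Gamma(1+\eta)\left(\sqrt z/\alpha\right)^{-\eta}\mathrm{I}_\eta\left(2\sqrt z/\alpha\right),
\]
where $\mathrm{I}_\eta$ is the modified Bessel function. For $\theta>0$, formula \eqref{eq:C} gives
\[
C_\theta=\alpha^{-2\delta}\,\frac{\Gamma(1-\delta)}{\Gamma(1+\delta)},
\]
in agreement with the classical estimate $\mathrm{I}_\eta(x)\sim e^x/\sqrt{2\pi x}$.

This example justifies Remark \ref{rem:mis}. For $\alpha=1$ and $\theta>0$, the product printed in \cite[Theorem 2.3]{P} becomes $\prod_ke^{-\theta/k}(1-\theta/k)=0$. For $\theta=0$, the ratio $\I(w)/\I_\rho(w)$ grows like a constant times $w^{\rho/\alpha}$. If $\alpha<1$ and $\lambda>0$, the expression \eqref{eq:hw} with exponent $\rho$ in place of $\rho/\alpha$ would therefore exceed $1$ for large $w$.

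\subsection{The Mittag-Leffler function}
Let $1<\alpha<2$ and $\psi(u)=\Gamma(u+\alpha)/\Gamma(u)$. Then $X$ is a spectrally negative stable process conditioned to stay positive, see \cite{KP}. A finite measure on $[0,1]$ is determined by its moments, so Lemma \ref{lem:mom} and the beta integral give
\[
\mu(dy)=\frac{y^{\alpha-1}(1-y)^{\alpha-1}}{\Gamma(\alpha)}\,dy.
\]
In terms of $f(x)=x^{\alpha-1}H(x^\alpha)$, equation \eqref{eq:volt} becomes Abel's equation
\[
f(x)=x^{\alpha-1}+\frac1{\Gamma(\alpha)}\int_0^x(x-t)^{\alpha-1}f(t)\,dt.
\]
The iteration of Section \ref{sec:main} is then its classical solution by the Mittag-Leffler series $\I(z)=\Gamma(\alpha)\sum_{n\geq0}z^n/\Gamma(\alpha n+\alpha)$.

\end{document}
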